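\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{{\bf Proof. \ }}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\thh}{\operatorname{THH}}
\newcommand{\tp}{\operatorname{TP}}
\newcommand{\can}{\operatorname{can}}

\title{A Short Computation of the Algebraic $K$-Theory of Double Points}
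\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Riggenbach's formula for the relative $p$-adic $K$-groups of $R[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^2$ over a perfectoid ring $R$. The $q$th group is the part of $\tp_q$ in the weights $q<m\leq pq$, and each cyclic word contributes to it a quotient of $\Ainf$ by a single element. One argument covers all primes and all degrees. At $p=2$ it corrects the indexing in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nilpotent thickenings are invisible to $\mathbb{A}^1$-invariant methods, and most of what is known about their higher $K$-groups comes from the cyclotomic trace. In this way Hesselholt and Madsen \cite{HM} handled the dual numbers over a perfect field of characteristic $p$, and Lindenstrauss and McCarthy \cite{LM} handled square-zero extensions of such a field in any number of variables; see also \cite{Ang}. Hesselholt--Nikolaus \cite{HN} and Speirs \cite{SpA,SpT} showed that the framework of \cite{NS} shortens calculations of this kind. Riggenbach \cite{Rig} then carried their method over to a perfectoid base.

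Fix a prime $p$, a ring $R$ which is perfectoid in the sense of \cite[Definition 3.5]{BMS1}, and an integer $d\geq 1$. Put
\[
A_d=R[x_1,\ldots,x_d]/(x_1,\ldots,x_d)^2,\qquad \mm=(x_1,\ldots,x_d),
\]
and write $K_q(A_d,\mm;\ZZ_p)$ for $\pi_q(K(A_d,\mm)^\wedge_p)$.

The answer is indexed by cyclic words. A \emph{cyclic word} of length $m\geq1$ is an orbit of $C_m$ acting by rotation on the words of length $m$ in $x_1,\ldots,x_d$, and its \emph{period} is the size of the orbit. Let $\omega_{s,d}$ be the set of cyclic words whose length and period both equal $s$. For $s\mid m$, repetition identifies $\omega_{s,d}$ with the set of cyclic words of length $m$ and period $s$. Let $J_p$ be the set of positive integers prime to $p$. For $m'\in J_p$, let $t=t(p,q,m')$ be the least integer $t\geq 0$ with $m'p^t>q$. This is the function called $t_{ev}$ or $t_{od}$ in \cite{SpA,Rig}, according to the parity of $q$. Finally, $v_p$ is the $p$-adic valuation and $W_n(R)$ is the ring of $p$-typical Witt vectors of length $n$, with $W_0(R)=0$.

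\begin{thm}\label{thm:main}
If $p$ is odd, then
\[
K_q(A_d,\mm;\ZZ_p)\cong
\begin{cases}
\prod\limits_{\substack{m'\in 2J_p\\ m'\leq q}}\ \prod\limits_{\substack{s\mid m'p^{t-1}\\ s\text{ even}}}\ \prod\limits_{\omega_{s,d}}W_{t-v_p(s)}(R) & \text{if $q$ is even,}\\[4ex]
\prod\limits_{\substack{m'\in J_p\setminus 2J_p\\ m'\leq q}}\ \prod\limits_{s\mid m'p^{t-1}}\ \prod\limits_{\omega_{s,d}}W_{t-v_p(s)}(R) & \text{if $q$ is odd.}
\end{cases}
\]
If $p=2$, then
\[
K_q(A_d,\mm;\ZZ_2)\cong
\begin{cases}
\prod\limits_{\substack{m'\in J_2\\ m'\leq q}}\ \prod\limits_{\substack{s\mid m'2^{t-1}\\ s\text{ even}}}\ \prod\limits_{\omega_{s,d}}W_{t-v_2(s)}(R) & \text{if $q$ is even,}\\[4ex]
\prod\limits_{\substack{m'\in J_2\\ m'\leq q}}\ \prod\limits_{s\mid m'}\ \prod\limits_{\omega_{s,d}}R & \text{if $q$ is odd.}
\end{cases}
\]
\end{thm}

\begin{rem}\label{rem:two}
For odd $p$ this is exactly \cite[Theorem 1.1]{Rig}, since the condition $m'\leq q$ only discards the trivial factors with $t=0$. For $p=2$, the July 2020 version of that theorem lets $m'$ run over even integers in even degrees, and has a further product over $0\leq\nu<t_{ev}$ in odd degrees. As printed it is false: it gives $0$ for $q=1$, whereas $K_1(A_d,\mm)=1+\mm\cong R^d$. Theorem~\ref{thm:main} is the corrected statement. We compare the two further in Section~\ref{sec:examples}.
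\end{rem}

The proof has two steps. The first explains the shape of the answer. Grade $A_d$ by giving each $x_j$ weight one, and let $\tp_q(m)$ be the weight $m$ part of $\pi_q(\tp(A_d)^\wedge_p)$.

\begin{thm}\label{thm:window}
For every integer $q$,
\[
K_q(A_d,\mm;\ZZ_p)\cong\prod_{q<m\leq pq}\tp_q(m).
\]
\end{thm}

This follows from two connectivity estimates, without computing any group. The second step finds $\tp_q(m)$. After smashing with $\thh(R)^\wedge_p$, the summand belonging to a cyclic word is a shift of the cone of a map between two representation spheres. Such a map acts on periodic homology by one element of $\Ainf$, and the Frobenius gives a one-line recursion for that element.

We therefore never compute $\TC^-(A_d)$, the $C_{p^n}$-homotopy fixed points of $\thh(R)$, or any transfer map. Genuine fixed point spectra, which \cite{Rig} uses at $p=2$, do not appear. Section~\ref{sec:earlier} gives a fuller comparison and says which ingredients are borrowed.

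\subsection{Outline}
Section~\ref{sec:reduction} passes from $K$-theory to $\TC$. Section~\ref{sec:thh} describes $\thh(A_d)$ using configurations of points on the circle, and Section~\ref{sec:tp} computes the periodic homology of each summand. Theorems~\ref{thm:window} and~\ref{thm:main} are proved in Section~\ref{sec:tc}. Section~\ref{sec:examples} contains examples and is not needed for the proofs.

\section{\texorpdfstring{Reduction to a $\TC$ calculation}{Reduction to a TC calculation}}\label{sec:reduction}

Since $\mm$ is nilpotent, McCarthy's theorem \cite{McC} says that the cyclotomic trace is an equivalence
\begin{equation}\label{eq:trace}
K(A_d,\mm)^\wedge_p\simeq\TC(A_d,\mm)^\wedge_p.
\end{equation}

Let $\TT$ be the circle group. All actions on spectra are Borel actions. An action of $\TT/C_p$ is always regarded as an action of $\TT$ through the $p$th root isomorphism $\TT\cong\TT/C_p$. We evaluate the right side of \eqref{eq:trace} as follows.

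\begin{thm}[{\cite[Corollary I.4.3 and Section II.4]{NS}}]\label{thm:NS}
Let $X$ be a bounded below $p$-complete spectrum with $\TT$-action. The fiber of $\can\colon X^{h\TT}\to X^{t\TT}$ is $\Sigma X_{h\TT}$, and the natural map $X^{t\TT}\to(X^{tC_p})^{h\TT}$ is an equivalence. If $X$ is the $p$-completion of a bounded below cyclotomic spectrum $Y$, with Frobenius $\phi\colon X\to X^{tC_p}$, then $\TC(Y)^\wedge_p$ is the fiber of
\[
\can-\phi^{h\TT}\colon X^{h\TT}\longrightarrow X^{t\TT}.
\]
\end{thm}

\section{\texorpdfstring{$\thh$ as a $\TT$-spectrum}{THH as a T-spectrum}}\label{sec:thh}

The ring $A_d$ is the pointed monoid algebra over $R$ of $\Pi=\{0,1,x_1,\ldots,x_d\}$, where $x_jx_k=0$ for all $j,k$. Let $B=B^{cy}(\Pi)$ be the cyclic bar construction, and let $\psi\colon B\to B^{C_p}$ be the usual homeomorphism given by the diagonal and edgewise subdivision. By \cite[Theorem 7.1]{HM} and \cite[Sections IV.2 and IV.3]{NS} (see \cite[Sections 3.1 and 3.2]{SpA}), there is a $\TT$-equivariant equivalence $\thh(A_d)\simeq\thh(R)\wedge B$ under which the Frobenius is the composite
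\begin{equation}\label{eq:frob}
\thh(R)\wedge B\xrightarrow{\phi\wedge\psi}\thh(R)^{tC_p}\wedge B^{C_p}\longrightarrow(\thh(R)\wedge B)^{tC_p}.
\end{equation}
The second map is the assembly map followed by the inclusion $B^{C_p}\subseteq B$.

\subsection{Decomposition by cyclic words}
We use the standard picture of $B$. Given a simplex $(y_0,\ldots,y_n)$ with $y_j\in\Pi$ and a point $(\tau_0,\ldots,\tau_n)\in\Delta^n$, place the label $y_j$ at $\tau_0+\cdots+\tau_{j-1}\in\RR/\ZZ=\TT$. The simplicial identifications say that a label $1$ may be erased and that colliding labels are multiplied. A label $0$ gives the basepoint. The circle acts by rotation, and $\psi$ sends a labelled configuration to its preimage under the $p$-fold cover $\TT\to\TT$.

In our monoid, any collision of two letters gives the basepoint. Hence
\[
B=S^0\vee\bigvee_{m\geq1}B_m,\qquad B_m=\bigvee_{\omega\text{ of length }m}B_\omega,
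\]
where $B_\omega$ is the one-point compactification of the space of $m$-element subsets of $\TT$ whose labels spell the cyclic word $\omega$. The summand $S^0$ accounts for $\thh(R)$. A configuration is fixed by $C_p$ exactly when it is a preimage under the $p$-fold cover, so
\begin{equation}\label{eq:fixed}
\psi\colon B_m\cong B_{pm}^{C_p},\qquad\text{and}\qquad B_m^{C_p}=\ast\ \text{ if }p\nmid m.
\end{equation}

\subsection{The summand of a cyclic word}
The following description goes back to \cite{HM,Hes}; compare \cite[Lemma 9]{SpA}.

\begin{lem}\label{lem:word}
Let $\omega$ have length $m$ and period $s$, and put $i=m/s$. Then $B_\omega\cong\TT_+\wedge_{C_i}S^V$, where $V$ is a real representation of $C_i$ of dimension $m-1$ on which a generator has determinant $(-1)^{m-s}$. In particular, $B_m$ is a finite $\TT$-CW complex whose underlying space has dimension $m$, and $\Sigma^\infty B_m$ is $(m-1)$-connective.
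\end{lem}

\pf Choose a word representing $\omega$ and extend it to a periodic sequence of letters $(w_j)_{j\in\ZZ}$. A configuration spelling $\omega$ lifts to a strictly increasing real sequence $(c_j)_{j\in\ZZ}$ with $c_{j+m}=c_j+1$, where $c_j$ has label $w_j$. The lift is unique up to powers of the shift $(c_j)\mapsto(c_{j+s})$.

Take as coordinates the mean $(c_1+\cdots+c_m)/m\in\RR$ and the gaps $(c_{j+1}-c_j)_{j\in\ZZ/m}$, which form a point of the open $(m-1)$-simplex. Rotation translates the mean and fixes the gaps. The shift adds $1/i$ to the mean and rotates the gaps by $s$ places. The open simplex is equivariantly homeomorphic to the hyperplane $V\subseteq\RR^m$ of vectors with sum zero, by taking logarithms and subtracting their average. So the configuration space is $\TT\times_{C_i}V$. A generator of $C_i$ permutes the $m$ coordinates in $s$ cycles, which gives the determinant.\qed

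\section{Topological periodic homology}\label{sec:tp}

Put $T=\thh(R)^\wedge_p$. For a finite pointed $\TT$-CW complex $Z$, write
\[
H(Z)=(T\wedge Z)^{h\TT},\qquad P(Z)=(T\wedge Z)^{t\TT}.
\]
Thus $\tp_q(m)=\pi_qP(B_m)$.

\subsection{Recollections on perfectoid rings}
Let $\Ainf$ be Fontaine's ring of $R$, let $\phi$ be its Frobenius automorphism, and let $\xi$ generate the kernel of $\theta\colon\Ainf\twoheadrightarrow R$. Put $\tilde\xi_k=\phi(\xi)\phi^2(\xi)\cdots\phi^k(\xi)$, with $\tilde\xi_0=1$. By \cite[Lemmas 3.9, 3.10 and 3.12]{BMS1}, $\xi$ and the $\tilde\xi_k$ are nonzerodivisors, and
\begin{equation}\label{eq:witt}
\Ainf/\tilde\xi_k\cong W_k(R).
\end{equation}
The only calculation in topology that we quote is the following.

\begin{thm}[{\cite[Theorem 6.1 and Propositions 6.2 and 6.3]{BMS2}}]\label{thm:BMS}
On homotopy groups, $\phi\colon T\to T^{tC_p}$ is the inclusion $R[u]\to R[u^{\pm1}]$ with $|u|=2$. Moreover,
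\[
\pi_*T^{h\TT}=\Ainf[u,v]/(uv-\xi),\qquad \pi_*T^{t\TT}=\Ainf[\sigma^{\pm1}],
\]
with $|u|=|\sigma|=2$ and $|v|=-2$. The map $\can$ is $\Ainf$-linear and sends $v$ to $\sigma^{-1}$. On $\pi_0$, the map $\phi^{h\TT}$ is the Frobenius of $\Ainf$.
\end{thm}

\subsection{The Frobenius}
For $Z$ as above, consider the composite
\begin{equation}\label{eq:phiZ}
T\wedge Z^{C_p}\xrightarrow{\phi\wedge\mathrm{id}}T^{tC_p}\wedge Z^{C_p}\longrightarrow(T\wedge Z^{C_p})^{tC_p}\longrightarrow(T\wedge Z)^{tC_p}.
\end{equation}
Taking $\TT$-homotopy fixed points and using Theorem~\ref{thm:NS} gives a map
\[
\phi_Z\colon H(Z^{C_p})\longrightarrow P(Z).
\]
It is linear over the ring map $\phi^{h\TT}$, so on homotopy groups it is $\phi$-semilinear over $\Ainf$. The next lemma is a form of \cite[Lemma 2]{HN}. We will use it both to compute $\tp$ and to pass from $\tp$ to $\TC$.

\begin{lem}\label{lem:frob}
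The map $\phi_Z$ is an isomorphism on $\pi_q$ for $q\geq\dim Z^{C_p}$. If $Z^{C_p}=\ast$, then $P(Z)=0$.
\end{lem}

\pf The second map in \eqref{eq:phiZ} is an equivalence because $Z^{C_p}$ is a finite complex with trivial $C_p$-action. The third is an equivalence because $Z/Z^{C_p}$ is built from finitely many free $C_p$-cells. So the fiber of $\phi_Z$ is $(F\wedge Z^{C_p})^{h\TT}$, where $F$ is the fiber of $\phi\colon T\to T^{tC_p}$. By Theorem~\ref{thm:BMS}, $F$ has no homotopy above degree $-3$. Hence $F\wedge Z^{C_p}$ has none above degree $\dim Z^{C_p}-3$, and the same holds for its homotopy fixed points. If $Z^{C_p}=\ast$, all terms of \eqref{eq:phiZ} vanish.\qed

\subsection{Maps between representation spheres}
Let $\lambda$ be a complex representation of $\TT$ of complex dimension $k$. There is a Thom isomorphism of $T$-modules with $\TT$-action
\begin{equation}\label{eq:thom}
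T\wedge S^\lambda\simeq\Sigma^{2k}T.
\end{equation}
Indeed, the homotopy fixed point spectral sequence for $H(S^\lambda)$ is concentrated in even total degrees. So the generator of $\pi_*(T\wedge S^\lambda)$ over $\pi_*T$ lifts to an equivariant map $S^{2k}\to T\wedge S^\lambda$, and the $T$-linear extension of this map is an equivalence.

Let $\CC(n)$ be the character $z\mapsto z^n$, for $n\geq1$. Its unit sphere is $\TT/C_n$, so there is a cofiber sequence
\[
S^0\xrightarrow{\ e_n\ }S^{\CC(n)}\longrightarrow E_n:=\Sigma(\TT/C_n)_+.
\]
Fix a Thom isomorphism for each $\CC(n)$. Then $T\wedge e_n$ becomes an equivariant $T$-linear map $T\to\Sigma^2T$, that is, multiplication by an element of $\pi_{-2}T^{h\TT}$. Write this element as $a_nv$ with $a_n\in\Ainf$.

\begin{lem}\label{lem:euler}
The element $a_n$ is a unit multiple of $\tilde\xi_{v_p(n)}$.
\end{lem}

\pf The cofiber sequence and Theorem~\ref{thm:BMS} give
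\[
\pi_2H(E_n)=\Ainf/a_n\xi,\qquad \pi_2P(E_n)=\Ainf/a_n.
\]
If $p\nmid n$, then $E_n^{C_p}=\ast$, so $a_n$ is a unit by Lemma~\ref{lem:frob}. For any $n$ we have $E_{pn}^{C_p}=E_n$, which has dimension $2$. The same lemma therefore gives a $\phi$-semilinear bijection $\Ainf/a_n\xi\to\Ainf/a_{pn}$. Comparing annihilators, we get
\[
(a_{pn})=(\phi(a_n\xi)).
\]
By induction $(a_n)=(\tilde\xi_{v_p(n)})$, and $\tilde\xi_{v_p(n)}$ is a nonzerodivisor.\qed

\subsection{The contribution of a cyclic word}

\begin{prop}\label{prop:tp}
Let $\omega$ have length $m$ and period $s$. If $q\not\equiv s\pmod 2$, then $\pi_qP(B_\omega)=0$. If $q\equiv s\pmod2$, then
\[
\pi_qP(B_\omega)\cong
\begin{cases}
W_{v_p(m/s)}(R)&\text{if $m-s$ is even,}\\
R&\text{if $m-s$ is odd and $p=2$,}\\
0&\text{if $m-s$ is odd and $p$ is odd.}
\end{cases}
\]
\end{prop}

\pf Let $i$ and $V$ be as in Lemma~\ref{lem:word}. Split $V$ into rotation planes, trivial lines and sign lines, and pair off the sign lines into further rotation planes. By the determinant, one sign line $\epsilon$ is left over exactly when $m-s$ is odd. The planes add up to the restriction of a complex representation $\lambda$ of $\TT$. Since
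\[
\TT_+\wedge_{C_i}(S^\lambda\wedge Y)\cong S^\lambda\wedge(\TT_+\wedge_{C_i}Y)
\]
for any pointed $C_i$-space $Y$, we may use \eqref{eq:thom} to replace $\lambda$ by a trivial representation.

If $m-s$ is even, this gives
\[
T\wedge B_\omega\simeq\Sigma^{m-1}T\wedge(\TT/C_i)_+\simeq\Sigma^{m-2}T\wedge E_i.
\]
So $P(B_\omega)$ is an $m$-fold suspension, up to the $2$-periodicity of $T^{t\TT}$, of the cone of $a_i$ on $T^{t\TT}$. Lemma~\ref{lem:euler} and \eqref{eq:witt} give the claim.

If $m-s$ is odd, then $i$ is even. Inducing up the cofiber sequence $(C_i/C_{i/2})_+\to S^0\to S^\epsilon$ shows that $\TT_+\wedge_{C_i}S^\epsilon$ is the cone of $(\TT/C_{i/2})_+\to(\TT/C_i)_+$. Its suspension is therefore the cone of the squaring map $f\colon S^{\CC(i/2)}\to S^{\CC(i)}$, and
\[
T\wedge B_\omega\simeq\Sigma^{m-3}T\wedge\operatorname{cone}(f).
\]
Under the Thom isomorphisms, $T\wedge f$ is multiplication by some $b\in\pi_0T^{h\TT}=\Ainf$. From $fe_{i/2}=e_i$ we get $ba_{i/2}=a_i$. By Lemma~\ref{lem:euler}, $b$ is a unit if $p$ is odd. If $p=2$, it is a unit multiple of the nonzerodivisor $\phi^{v_2(i)}(\xi)$, and $\Ainf/b\cong\Ainf/\xi=R$. The homotopy of $P(B_\omega)$ is $\Ainf/b$ in the degrees congruent to $m-3\equiv s\pmod 2$, and is zero in the others.\qed

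\section{\texorpdfstring{The $\TC$ calculation}{The TC calculation}}\label{sec:tc}

\noindent{\bf Proof of Theorem~\ref{thm:window}. \ }
We have $\thh(A_d,\mm)\simeq\bigvee_{m\geq1}\thh(R)\wedge B_m$. The connectivity of the summands tends to infinity, so this wedge is also a product, and it remains one after taking homotopy orbits. Hence $p$-completion, homotopy fixed points and Tate constructions may all be formed one factor at a time. By \eqref{eq:frob} and \eqref{eq:fixed}, the Frobenius on the $m$th factor is $\phi_{B_{pm}}\colon H(B_m)\to P(B_{pm})$, which we abbreviate to $\phi$. So by \eqref{eq:trace} and Theorem~\ref{thm:NS}, $K(A_d,\mm)^\wedge_p$ is the fiber of
\[
\can-\phi\colon\prod_{m\geq1}H(B_m)\longrightarrow\prod_{m\geq1}P(B_m).
\]

Fix $q$. We know three things.
\begin{enumerate}
\item[(a)] For $m>q$, the map $\can\colon\pi_qH(B_m)\to\pi_qP(B_m)$ is bijective. This is because the fiber $\Sigma(T\wedge B_m)_{h\TT}$ is $m$-connective.
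\item[(b)] For $m\leq q$, the map $\phi\colon\pi_qH(B_m)\to\pi_qP(B_{pm})$ is bijective, by Lemma~\ref{lem:frob}.
\item[(c)] For $p\nmid m$, we have $P(B_m)=0$, by Lemma~\ref{lem:frob} and \eqref{eq:fixed}.
\end{enumerate}
Given elements $z_m\in\pi_qP(B_m)$, consider the equations
\[
\can(y_m)-\phi(y_{m/p})=z_m\qquad(m\geq1)
\]
in unknowns $y_m\in\pi_qH(B_m)$, where the second term is absent if $p\nmid m$. Choose the $y_m$ with $q/p<m\leq q$ arbitrarily. By (a), the equations with $m>q$ determine all $y_m$ with $m>q$, by upward induction. By (b), the equations with $m\leq q$ and $p\mid m$ determine all $y_m$ with $m\leq q/p$, by downward induction. By (c), the remaining equations hold automatically.

So each choice extends to exactly one solution. Thus $\can-\phi$ is surjective in every degree, and its kernel in degree $q$ is
\[
\prod_{q/p<m\leq q}\pi_qH(B_m)\ \overset{\text{(b)}}{\cong}\prod_{q/p<m\leq q}\pi_qP(B_{pm})\ \overset{\text{(c)}}{=}\prod_{q<m\leq pq}\pi_qP(B_m).
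\]
The long exact sequence identifies this kernel with $K_q(A_d,\mm;\ZZ_p)$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}. \ }
By (c), only multiples of $p$ contribute to Theorem~\ref{thm:window}. The multiples of $p$ with $q<m\leq pq$ are exactly the numbers $m=m'p^t$ with $m'\in J_p$, $m'\leq q$ and $t=t(p,q,m')$. The cyclic words of length $m$ are indexed by the sets $\omega_{s,d}$ with $s\mid m$, and by Proposition~\ref{prop:tp} only those with $s\equiv q\pmod2$ contribute.

If $m\equiv q\pmod 2$, each such word gives $W_{t-v_p(s)}(R)$, which is zero unless $s\mid m'p^{t-1}$. If $m\not\equiv q\pmod2$, each gives $R$ when $p=2$ and $0$ when $p$ is odd. For odd $p$ we have $m\equiv m'\pmod 2$, and the first two formulas follow. For $p=2$ the number $m$ is even and its odd divisors are the divisors of $m'$, and the last two formulas follow.\qed

\section{Examples}\label{sec:examples}

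\subsection{Low degrees}
For $q=1$ the only weight that contributes is $m=p$. The $d$ words of period one give $R^d$, as they must. For $q=2$ the only contribution comes from the words of length $2p$ and period two, so
\[
K_2(A_d,\mm;\ZZ_p)\cong R^{\binom d2}
\]
at every prime. At $p=2$, the formula printed in \cite[Theorem 2.1]{Rig} gives $0$ in this degree. Thus the even part also needs the change of indexing described in Remark~\ref{rem:two}.

\subsection{The dual numbers}
When $d=1$ every cyclic word has period one, so the even groups vanish. The group in degree $2r-1$ is a product over the odd $m'\in J_p$ with $m'<2r$. The factors are $W_t(R)$ if $p$ is odd and $R$ if $p=2$. In both cases this is the $p$-typical decomposition of the big Witt vectors
\[
\WW_{\{1,3,\ldots,2r-1\}}(R)\cong\WW_{2r}(R)/V_2\WW_r(R).
\]
This agrees with \cite{HM} for perfect fields and with \cite[Theorem 1.1]{RigT} for perfectoid rings, including at $p=2$.

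\subsection{Relationship to earlier proofs}\label{sec:earlier}
The closest earlier arguments are those of \cite{HN}, \cite{SpA} and \cite{Rig}, and the framework used here is theirs. It consists of the weight decomposition, the cyclic words and the Nikolaus--Scholze formula. The elimination in Section~\ref{sec:tc} is their snake lemma argument. They run it case by case, after computing both $\TC^-$ and $\tp$. We run it once, using only connectivity, which gives Theorem~\ref{thm:window} and makes the computation of $\TC^-(A_d)$ unnecessary.

The other change is in the computation of $\tp$. Over a perfect $\FF_p$-algebra, \cite{HN} uses an equivariant $\ZZ$-algebra structure on $\thh$ to reduce to mixed complexes, and \cite{SpA,SpT} use spectral sequences. Over a perfectoid ring, \cite{Rig} uses equivariant duality to pass to the spectra $T^{hC_{p^n}}$ and $T^{tC_{p^n}}$, and determines their homotopy together with $\can$ and $\phi$. For $p=2$ it also identifies the transfers with the Verschiebung, by way of genuine fixed points, a theorem of Tsalidis, and the calculation of $\pi_0\operatorname{TR}$ in \cite{HM}. Here all of this is replaced by the two relations
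\[
(a_{pn})=(\phi(a_n\xi))\qquad\text{and}\qquad ba_{i/2}=a_i.
\]

The equivalence \eqref{eq:thom} is the standard Thom isomorphism for even ring spectra, and is obtained by a longer route in \cite[Section 4]{Rig}. The value of $a_n$ is also known; see \cite[Remark 6.6]{BMS2} and \cite[Section 3]{RigT}. Our recursion for it is a form of the familiar fact that the Frobenius takes an Euler class to its $p$-series. Euler classes of the $\CC(n)$ are used systematically in Sulyma's representation-graded calculations \cite{SulRO}. Finally, the case $d=1$ has also been treated through syntomic cohomology, in \cite{Mat,Sul,RigT}.

\end{document}
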